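\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\NN{\mathcal{N}}
\def\eps{\varepsilon}
\def\dimA{\dim_{\mathrm A}}
\def\dimq{\dim_{\mathrm{qA}}}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}

\title{Assouad dimension and Assouad spectrum\\ of the images of Gaussian random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a fractional Brownian motion of index $H$ in $\R^d$, or more generally a strongly locally nondeterministic Gaussian field. For an arbitrary compact parameter set $E$, we determine the Assouad dimension, the Assouad spectrum and the quasi-Assouad dimension of $X(E)$. The Assouad dimension is almost surely $0$ or $d$, and a counting condition on $E$ that involves neither $H$ nor $d$ decides which. The spectrum is given by a variational formula in the dimension profiles of $E$, and the quasi-Assouad dimension is $\min\{d,H^{-1}\dimq E\}$. The results also apply to systems of linear stochastic heat equations.
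\end{abstract}

\noindent\emph{Keywords:} Assouad dimension; Assouad spectrum; capacity; dimension profiles; fractional Brownian motion; images; strong local nondeterminism.

\section{Introduction}

The Assouad dimension $\dimA$ measures the thickest part of a set. It is the worst-case exponent for the number of balls of radius $r$ needed to cover a piece of radius $R$. Imposing $R=r^\theta$ gives the Assouad spectrum $\dimA^\theta$ of Fraser and Yu (2018), which runs from the upper box dimension as $\theta\to0$ to the quasi-Assouad dimension $\dimq$ of L\"u and Xi (2016) as $\theta\to1$. These quantities occur in embedding theory, quasiconformal geometry and harmonic analysis; see Fraser (2020). This paper describes how they are transformed by Gaussian random fields.

The basic example is fractional Brownian motion $X=\{X(t),t\in\R^N\}$ of index $H\in(0,1)$ in $\R^d$. Its coordinates are independent centered Gaussian fields with $X_j(0)=0$ and $\E(X_j(t)-X_j(u))^2=\|t-u\|^{2H}$. Let $E\subset\R^N$ be compact. By self-similarity we may suppose that $\diam E\le1$. The Hausdorff and packing dimensions of the image are
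\begin{equation}\label{classical}
\dim_{\mathrm H}X(E)=\min\Bigl\{d,\frac1H\dim_{\mathrm H}E\Bigr\}
\quad\text{and}\quad
\dim_{\mathrm P}X(E)=\frac1H\Dim_{Hd}E\qquad\text{a.s.}
\end{equation}
The first formula is in Kahane (1985), Chapter 18. The second is due to Xiao (1997), and $\Dim_s$ is the packing dimension profile of Falconer and Howroyd (1997). Profile formulas also hold for the box dimensions (Falconer (2020)) and the intermediate dimensions (Burrell (2022)).

Much less is known about dimensions of Assouad type. Fraser, Miao and Troscheit (2018) asked for the Assouad dimensions of the graph, range and level sets of fractional Brownian motion. Howroyd and Yu (2019) treated several classes of graphs, and obtained $\dimA X([0,1])=d$ for ordinary Brownian motion. We know of no analog of \eqref{classical} for general $E$. The difficulty is that these dimensions can increase even under Lipschitz maps, because distant parts of $E$ may be sent into the same small ball. The modulus of continuity of $X$ therefore does not give a sharp upper bound.

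The same difficulty arises for orthogonal projections. Their Assouad dimension need not be almost surely constant (Fraser and Orponen (2017)). Fraser and Yu (2018) expected a family of dimension profiles to govern their Assouad spectrum. Falconer, Fraser and K\"aenm\"aki (2026) introduced such profiles, denoted by $\dimA^{\theta,s}$, and proved that they are almost sure lower bounds. They also showed that the spectrum of the projections of an unbounded set need not be almost surely constant, and asked what happens for bounded sets.

We do not treat projections, but we solve the corresponding problems for Gaussian images. Theorem \ref{th:spectrum} shows that almost surely, for all $\theta\in(0,1)$,
\begin{equation}\label{intro-spectrum}
\dimA^\theta X(E)=\frac1H\,\sup_{0\le\eta\le\theta}
\frac{(1-\eta)\dimA^{\eta,Hd}E-(\theta-\eta)Hd}{1-\theta},
\end{equation}
and that
\begin{equation}\label{intro-qa}
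\dimq X(E)=\min\Bigl\{d,\frac1H\dimq E\Bigr\}.
\end{equation}
The term $\eta=\theta$ in \eqref{intro-spectrum} corresponds to the lower bound of Falconer, Fraser and K\"aenm\"aki. It can be strictly smaller than the supremum (Example \ref{ex:cantor}). Both formulas follow from Theorem \ref{th:twoscale}, which identifies the maximal local covering numbers of $X(E)$ at all pairs of scales, up to logarithmic factors.

The Assouad dimension behaves differently. Let $b_k(\lambda)$ count the dyadic scales $r$, and the locations at scale $r$, at which a ball of radius $\lambda r$ contains $k$ points of $E$ at mutual distances at least $r$. We call $E$ \emph{sparse} if, for some $k$, this number is bounded by a power of $\lambda$ (see Section \ref{sec:sparse}). Theorem \ref{th:assouad} states that almost surely
\begin{equation}\label{intro-assouad}
\dimA X(E)=\begin{cases}0,&\text{if $E$ is sparse},\\ d,&\text{otherwise.}\end{cases}
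\end{equation}
For instance, the sequences $\{1/n!\}$ and $\{2^{-n}\}$ both have Assouad dimension $0$. Their Brownian images have Assouad dimensions $0$ and $d$, respectively.

Section \ref{sec:pre} collects the deterministic facts that we need. Section \ref{sec:spectrum} states our two conditions on $X$ and proves \eqref{intro-spectrum} and \eqref{intro-qa}. Section \ref{sec:assouad} proves \eqref{intro-assouad}. In Section \ref{sec:app} we check the conditions for fractional Brownian motion and the stochastic heat equation, and work out examples.

Balls $B(x,r)$ are closed, $\|\cdot\|$ is the Euclidean norm and $\#F$ is the cardinality of $F$. The letter $K$ stands for a positive finite constant whose value may change at each occurrence. Constants that are referred to later carry subscripts.

\section{Preliminaries}\label{sec:pre}

A set is \emph{$r$-separated} if its distinct points are at distance at least $r$. Let $N_r(F)$ be the largest cardinality of an $r$-separated subset of $F$. Every point of $F$ is at distance less than $r$ from any maximal $r$-separated subset of $F$.

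The parameter space $(T,\rho)$ is a compact metric space with $\diam T\le1$. We assume that it is doubling, that is, for some $D<\infty$,
\begin{equation}\label{doubling}
N_r(B(t,R))\le K(R/r)^D\qquad\text{for all }t\in T,\ 0<r\le R .
\end{equation}
Throughout, $E\subset T$ is non-empty and compact.

\subsection{Dimensions of Assouad type}

For a non-empty bounded subset $F$ of $T$ or of $\R^d$, put
\[
\NN(F;r,R)=\sup_{x\in F}N_r(F\cap B(x,R)).
\]
The Assouad dimension $\dimA F$ is the infimum of those $\alpha$ for which $\NN(F;r,R)\le K(R/r)^\alpha$ for some $K$ and all $0<r\le R$. The Assouad spectrum is
\[
\dimA^\theta F=\limsup_{r\to0}\frac{\log\NN(F;r,r^\theta)}{(1-\theta)\log(1/r)},\qquad 0<\theta<1 .
\]
The quasi-Assouad dimension $\dimq F$ is the infimum of those $\alpha$ such that, for every $\eps>0$, there is a $K$ with
\begin{equation}\label{qa}
\NN(F;r,R)\le Kr^{-\eps}(R/r)^\alpha\qquad\text{for all }0<r\le R\le1 .
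\end{equation}
The original definition omits the factor $r^{-\eps}$ and instead restricts the scales to $r\le R^{1+\delta}$, with $\delta\to0$. The two forms agree because of the doubling property. Fraser \emph{et al.} (2019) proved that $\dimq F=\lim_{\theta\to1}\dimA^\theta F$ for $F\subset\R^d$.

\begin{lemma}\label{lem:zero}
Suppose that there is an integer $n$ such that, for every integer $M\ge2$, we have $\NN(F;R/M,R)\le n$ for all sufficiently small $R$. Then $\dimA F=0$.
\end{lemma}

\begin{proof}
Fix $M$. By induction on $j$, for small $R$ the set $F\cap B(x,R)$ is covered by $n^j$ balls of radius $R/M^j$ centered in $F$. The least $j$ with $2R/M^j<r$ gives $\NN(F;r,R)\le K(R/r)^{\log n/\log M}$. Since $F$ is totally bounded, this extends to all $R$ with a larger $K$. Now let $M\to\infty$.
\end{proof}

\subsection{Capacities and dimension profiles}

For $s,r>0$, let $\phi_r^s(t,u)=\min\{1,(r/\rho(t,u))^s\}$, with value $1$ when $t=u$. Following Falconer (2021), the capacity of a non-empty compact set $F\subset T$ is defined by
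\[
\frac1{C_r^s(F)}=\inf_\mu\iint\phi_r^s(t,u)\,\mu(\mathrm dt)\,\mu(\mathrm du),
\]
where $\mu$ runs over the probability measures on $F$. The double integral is called the energy of $\mu$.

We shall use two elementary inequalities. If $r\le1$ and $\ell=\lceil\log_2(1/r)\rceil$, a decomposition into annuli gives, for every finite measure $\mu$ on $T$,
\begin{equation}\label{annuli}
\int\phi_r^s(t,u)\,\mu(\mathrm du)\le2^s\sum_{i=0}^\ell2^{-is}\mu(B(t,2^ir)).
\end{equation}
Next, a compact set $F$ in $T$ or $\R^d$ can be split into $N_r(F)$ Borel sets of diameter at most $2r$. By the Cauchy--Schwarz inequality, every probability measure $\mu$ on $F$ therefore satisfies
\begin{equation}\label{CS}
(\mu\times\mu)\{(x,y):\operatorname{dist}(x,y)\le2r\}\ge1/N_r(F).
\end{equation}

The next lemma is standard potential theory, as used by Falconer (2021) in $\R^N$.

\begin{lemma}\label{lem:cap}
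\begin{enumerate}
\item[\textup{(i)}] $C_r^s(F)\le2^sN_r(F)$ and $C_r^s(F)\le\max\{1,(\diam F/r)^s\}$.
\item[\textup{(ii)}] There is a measure $\nu$ on $E$ of total mass $C_r^s(E)$ such that $\int\phi_r^s(t,u)\,\nu(\mathrm du)\ge1$ for every $t\in E$, and $\nu(F)\le C_r^s(F)$ for every non-empty compact $F\subset E$. In particular, $C_r^s$ is finitely subadditive.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{CS} and from the minimum value of the kernel on $F\times F$.

For (ii), the kernel is continuous, so some probability measure $\mu$ on $E$ attains the minimal energy $I=1/C_r^s(E)$. Comparing $\mu$ with $(1-\eps)\mu+\eps\delta_t$ and letting $\eps\to0$ gives $\int\phi_r^s(t,u)\,\mu(\mathrm du)\ge I$ for all $t\in E$. Integration in $t$ shows that equality holds $\mu$-a.e. Put $\nu=\mu/I$. If $\nu(F)>0$, then the probability measure $\nu|_F/\nu(F)$ has energy at most $1/\nu(F)$.
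\end{proof}

For $0\le\theta<1$, let
\[
\dimA^{\theta,s}E=\limsup_{r\to0}
\frac{\log\sup_{t\in E}C_r^s(E\cap B(t,r^\theta))}{(1-\theta)\log(1/r)} .
\]
For $\theta=0$ this is the upper box dimension profile. For $\theta>0$ it is the profile of Falconer, Fraser and K\"aenm\"aki (2026), here with a real parameter $s$.

To account for overlaps of distant parts of $E$, we define, for $0<r\le R\le1$,
\begin{equation}\label{Gamma}
\Gamma_s(r,R)=\sup_{t\in E,\ \tau\ge R}\Bigl(\frac R\tau\Bigr)^sC_r^s(E\cap B(t,\tau)).
\end{equation}
Since $\diam E\le1$, the supremum may be restricted to $\tau\le1$. The function $\Gamma_s$ is non-increasing in $r$ and non-decreasing in $R$. It changes by a factor of at most $2^s$ when either argument is doubled. Lemma \ref{lem:cap}(i) gives
\begin{equation}\label{trivial}
1\le\Gamma_s(r,R)\le(2R/r)^s .
\end{equation}
For $0<\theta<1$, the corresponding exponent is
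\[
\Dim_s^\theta E=\limsup_{r\to0}\frac{\log\Gamma_s(r,r^\theta)}{(1-\theta)\log(1/r)}\in[0,s].
\]

\begin{lemma}\label{lem:var}
For $0<\theta<1$,
\[
\Dim_s^\theta E=\sup_{0\le\eta\le\theta}\frac{(1-\eta)\dimA^{\eta,s}E-(\theta-\eta)s}{1-\theta}.
\]
\end{lemma}

\begin{proof}
The choice $\tau=r^\eta$ in \eqref{Gamma} gives the lower bound. For the upper bound, fix $n\ge1$ and round $\tau\in[r^\theta,1]$ up to the nearest of the values $r^{j\theta/n}$, $0\le j\le n$. The corresponding term in \eqref{Gamma} loses a factor of at most $r^{-s\theta/n}$. The upper limit commutes with the maximum over these finitely many $j$. Now let $n\to\infty$.
\end{proof}

The following comparison is a local form of one made for box dimension profiles by Falconer, Fraser and Shmerkin (2021).

\begin{lemma}\label{lem:compare}
Let $\alpha>\dimq E$, $\beta=\max\{\alpha-s,0\}$ and $\eps>0$. Then, for $0<r\le R\le1$,
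\[
K^{-1}r^{\eps}(R/r)^{-\beta}\,\NN(E;r,R)\le\Gamma_s(r,R)\le Kr^{-\eps}R^{-\beta}\,\NN(E;r,R).
\]
\end{lemma}

\begin{proof}
Let $R\le\tau\le1$. By \eqref{qa}, the set $E\cap B(t,\tau)$ is covered by $Kr^{-\eps}(\tau/R)^\alpha$ balls of radius $R$ centered in $E$. The upper bound follows from Lemma \ref{lem:cap}(i), because $(\tau/R)^{\alpha-s}\le R^{-\beta}$.

For the lower bound, let $P\subset E\cap B(t,R)$ be $r$-separated. By \eqref{qa}, for $u\in P$ and $i\ge0$,
\[
2^{-is}\,\#(P\cap B(u,2^ir))\le Kr^{-\eps/2}\,2^{-is}\min\{2^i,2R/r\}^\alpha\le Kr^{-\eps/2}(R/r)^\beta .
\]
By \eqref{annuli}, the uniform probability measure on $P$ has energy at most $Kr^{-\eps}(R/r)^\beta/\#P$.
\end{proof}

\subsection{Sparse sets}\label{sec:sparse}

For integers $k\ge2$, $l\ge0$ and real $\lambda\ge2$, put
\[
G_l(k,\lambda)=\bigl\{t\in E:N_{2^{-l}}\bigl(E\cap B(t,\lambda2^{-l})\bigr)\ge k\bigr\},
\qquad
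b_k(\lambda)=\sum_{l=0}^\infty N_{2^{-l}}\bigl(G_l(k,\lambda)\bigr).
\]
Here $N_r(\varnothing)=0$, and $b_k(\lambda)$ may be infinite. We say that $E$ is \emph{sparse} if there exist $k$ and $p>0$ such that
\begin{equation}\label{sparse}
b_k(\lambda)\le\lambda^p\qquad\text{for all }\lambda\ge2 .
\end{equation}
Since $b_k$ is non-decreasing, it is equivalent to require such a bound only for large $\lambda$.

\begin{lemma}\label{lem:sparse}
If $E$ is sparse, then $\dimA E=0$.
\end{lemma}

\begin{proof}
Fix $M\ge2$. Since $b_k(2M)<\infty$, the set $G_l(k,2M)$ is empty for large $l$. Choosing $l$ with $2^{-l}\le R/M<2^{1-l}$, we get $\NN(E;R/M,R)<k$ for small $R$. Apply Lemma \ref{lem:zero}.
\end{proof}

\section{Assouad spectrum of the image sets}\label{sec:spectrum}

Let $X_0=\{X_0(t),t\in T\}$ be a real-valued centered Gaussian field, and let $X=(X_1,\ldots,X_d)$ consist of independent copies of $X_0$. In this section and the next, we assume that the following conditions hold for some $H\in(0,1]$.
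\begin{enumerate}
\item[(C1)] For all $t,u\in T$,
\[
\E\bigl(X_0(t)-X_0(u)\bigr)^2\le K_{3,1}\,\rho(t,u)^{2H}.
\]
\item[(C2)] For all $n\ge1$ and $t,t_1,\ldots,t_n\in T$,
\[
\Var\bigl(X_0(t)\mid X_0(t_1),\ldots,X_0(t_n)\bigr)\ge K_{3,2}\min_{1\le j\le n}\rho(t,t_j)^{2H}.
\]
\end{enumerate}
By (C1) and \eqref{doubling}, $X$ has a continuous version, and we always use it. From now on, $s=Hd$.

\begin{remark}
Condition (C2) is strong local nondeterminism. It cannot be replaced by a lower bound on the variance of increments. Indeed, let $X(t)=t\xi$ for $t\in[0,1]$, where $\xi$ is a standard Gaussian vector in $\R^2$. The range has Assouad dimension $1$, so \eqref{intro-assouad} fails.
\end{remark}

\begin{lemma}\label{lem:gauss}
\begin{enumerate}
\item[\textup{(i)}] For $t\in T$ and $\tau,v>0$,
\[
\P\Bigl\{\sup_{u\in B(t,\tau)}\|X(u)-X(t)\|>v\tau^H\Bigr\}\le K\mathrm e^{-v^2/K}.
\]
\item[\textup{(ii)}] Almost surely, for all large integers $\ell$, we have $\|X(t)-X(u)\|\le\ell\tau^H$ whenever $2^{-\ell}\le\tau\le1$ and $\rho(t,u)\le2\tau$.
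\item[\textup{(iii)}] For $n\ge1$, $u_0,\ldots,u_n\in T$, $R>0$ and $a\ge1$,
\[
\P\Bigl\{\max_{1\le j\le n}\|X(u_j)-X(u_0)\|\le aR^H\Bigr\}
\le(Ka^d)^n\prod_{j=1}^n\max_{0\le i<j}\phi_R^s(u_i,u_j),
\]
where $K$ does not depend on $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (C1) and \eqref{doubling}, for $\eps\le1$ the ball $B(t,\tau)$ is covered by $K\eps^{-D/H}$ balls of radius $\eps\tau^H$ in the canonical metric of $X_0$. Dudley's entropy bound shows that the expected supremum in (i) is at most $K\tau^H$. The Borell--TIS inequality, applied to each coordinate, then gives (i). For these two results see Adler and Taylor (2007), Theorems 1.3.3 and 2.1.1.

For (ii), let $0\le j\le\ell$. Apply (i), with radius $3\cdot2^{-j}$ and $v=\ell/12$, at each point of a maximal $2^{-j}$-separated subset of $T$. The exceptional events have total probability at most $K\ell2^{D\ell}\mathrm e^{-\ell^2/K}$, which is summable in $\ell$. If $2^{-j-1}<\tau\le2^{-j}$ and $\rho(t,u)\le2\tau$, then $t$ and $u$ lie in one of these balls. Outside the exceptional events, $\|X(t)-X(u)\|\le2v(6\tau)^H\le\ell\tau^H$.

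For (iii), let $\delta_j=\min_{i<j}\rho(u_i,u_j)$. If $\delta_j>0$, then (C2) shows that the conditional density of $X(u_j)$ given $X(u_0),\ldots,X(u_{j-1})$ is at most $K\delta_j^{-s}$. In all cases, the $j$th constraint has conditional probability at most $Ka^d\min\{1,(R/\delta_j)^s\}$. Multiply these bounds.
\end{proof}

\subsection{Local covering numbers}

We begin with the upper bound. We cover $E$ by balls of large equilibrium measure, as Falconer (2021) does for box dimensions. We then bound the number of these balls that can be mapped to the same place. For this we use the moment method for locally nondeterministic fields; compare Pitt (1978), Monrad and Pitt (1987) and Falconer and Xiao (2014).

\begin{proposition}\label{prop:upper}
Almost surely, for all large integers $\ell$ and all integers $0\le m\le\ell$, the scales $r=2^{-\ell}$ and $R=2^{-m}$ satisfy
\[
\NN(X(E);r^H,R^H)\le K\ell^{2d+5}\,\Gamma_s(r,R).
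\]
\end{proposition}

\begin{proof}
Fix $\ell\ge1$ and $m$, and write $\Gamma=\Gamma_s(r,R)$. Let $\nu$ be the measure in Lemma \ref{lem:cap}(ii). For $0\le i\le\ell$, put $\tau_i=2^ir$ and
\[
A_i=\Bigl\{t\in E:\nu(B(t,\tau_i))\ge\frac{2^{(i-1)s}}{\ell+1}\Bigr\}.
\]
The potential of $\nu$ is at least $1$ on $E$, so \eqref{annuli} shows that these sets cover $E$.

Suppose first that there is a point $t\in A_i$ with $\tau_i>R$. Then
\[
\Gamma\ge(R/\tau_i)^s\,\nu(B(t,\tau_i))\ge\frac{2^{-s}}{\ell+1}\Bigl(\frac Rr\Bigr)^s .
\]
Every $r^H$-separated subset of a ball of radius $R^H$ in $\R^d$ has at most $K(R/r)^s$ points. So the assertion holds deterministically in this case.

We may now assume that $\tau_i\le R$ whenever $A_i\ne\varnothing$. For such an $i$, choose a maximal set $P_i\subset A_i$ whose points are at mutual distances greater than $2\tau_i$. The balls $B(u,\tau_i)$, $u\in P_i$, are disjoint, and the balls $B(u,2\tau_i)$ cover $A_i$. For $t\in E$ and $j\ge0$,
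\[
\#\bigl(P_i\cap B(t,2^jR)\bigr)\,\frac{2^{(i-1)s}}{\ell+1}
\le\nu\bigl(B(t,2^{j+1}R)\bigr)
\le C_r^s\bigl(E\cap B(t,2^{j+1}R)\bigr)\le2^{(j+1)s}\,\Gamma .
\]
Applying \eqref{annuli} at scale $R$ to the counting measure on $P_i$, we obtain
\begin{equation}\label{Si}
S_i:=\sup_{t\in E}\sum_{u\in P_i}\phi_R^s(t,u)\le K\ell^2\,2^{-is}\,\Gamma .
\end{equation}

For $u_0\in P_i$, let
\[
Z_i(u_0)=\#\{u\in P_i:\|X(u)-X(u_0)\|\le4\ell R^H\}.
\]
Expand the $n$th power, apply Lemma \ref{lem:gauss}(iii), and sum over $u_n,u_{n-1},\ldots,u_1$ in that order. This gives
\[
\E Z_i(u_0)^n\le(K_{3,3}\ell^d)^n\sum_{u_1,\ldots,u_n\in P_i}\ \prod_{j=1}^n\ \sum_{k=0}^{j-1}\phi_R^s(u_k,u_j)
\le n!\,(K_{3,3}\ell^dS_i)^n .
\]
Hence $\E\exp\{Z_i(u_0)/(2K_{3,3}\ell^dS_i)\}\le2$, and
\[
\P\{Z_i(u_0)>2K_{3,3}\ell^{d+2}S_i\}\le2\mathrm e^{-\ell^2}.
\]
For a given $\ell$, there are at most $K\ell^22^{D\ell}$ triples $(m,i,u_0)$. By the Borel--Cantelli lemma and \eqref{Si}, almost surely, for all large $\ell$ and all these triples,
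\begin{equation}\label{Zi}
Z_i(u_0)\le K\ell^{d+4}\,2^{-is}\,\Gamma .
\end{equation}

By Lemma \ref{lem:gauss}(ii), for large $\ell$ each set $X(B(u,2\tau_i))$ lies in $B(X(u),\ell\tau_i^H)$. An $r^H$-separated subset of it therefore has at most $K\ell^d2^{is}$ points. If this set meets a ball $B(x,R^H)$, then $\|X(u)-x\|\le2\ell R^H$. For fixed $x$, the number of such $u\in P_i$ is at most $\max_{u_0}Z_i(u_0)$. Multiplying \eqref{Zi} by $K\ell^d2^{is}$ and summing over $i$ completes the proof.
\end{proof}

The lower bound is an energy argument. Like the packing dimension bounds of Xiao (1997) and Shieh and Xiao (2010), it rests on the fact that the profile kernel dominates the probability of a small increment. For projections, the case $\tau=R$ of the argument is in Falconer, Fraser and K\"aenm\"aki (2026).

\begin{proposition}\label{prop:lower}
Almost surely, for all large integers $\ell$ and all integers $0\le m\le\ell$, the scales $r=2^{-\ell}$ and $R=2^{-m}$ satisfy
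\[
\NN(X(E);r^H,R^H)\ge K^{-1}\ell^{-d-3}\,\Gamma_s(r,R).
\]
\end{proposition}

\begin{proof}
For each pair $(\ell,m)$, choose $t\in E$ and $\tau\in[R,1]$ such that $F=E\cap B(t,\tau)$ satisfies $(R/\tau)^sC_r^s(F)\ge\Gamma_s(r,R)/2$. Let $\mu$ be a probability measure on $F$ of minimal energy, and put
\[
I=(\mu\times\mu)\{(u,u'):\|X(u)-X(u')\|\le2r^H\}.
\]
Lemma \ref{lem:gauss}(iii) with $n=1$ gives $\E I\le K/C_r^s(F)$. Thus $\P\{I>\ell^3/C_r^s(F)\}\le K\ell^{-3}$, which is summable over all pairs $(\ell,m)$. Apply the Borel--Cantelli lemma, and then apply \eqref{CS} to the image of $\mu$ under $X$. Almost surely, for all large $\ell$ and all $m$,
\[
N_{r^H}(X(F))\ge\ell^{-3}C_r^s(F).
\]
By Lemma \ref{lem:gauss}(ii), $X(F)\subset B(X(t),\ell\tau^H)$ for large $\ell$. So $X(F)$ is covered by $K\ell^d(\tau/R)^s$ balls of radius $R^H$ centered in $X(F)$. One of them contains an $r^H$-separated subset of $X(F)$ with at least $K^{-1}\ell^{-d-3}(R/\tau)^sC_r^s(F)$ points.
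\end{proof}

\begin{theorem}\label{th:twoscale}
Assume \textup{(C1)} and \textup{(C2)}, and let $E\subset T$ be non-empty and compact. Almost surely, for all sufficiently small $r$ and all $R\in[r,1]$,
\[
\Bigl(\log\frac1r\Bigr)^{-d-4}\le\frac{\NN(X(E);r^H,R^H)}{\Gamma_{Hd}(r,R)}\le\Bigl(\log\frac1r\Bigr)^{2d+6}.
\]
\end{theorem}

\begin{proof}
For the upper bound, round $r$ down and $R$ up to powers of $2$ and use Proposition \ref{prop:upper}. For the lower bound, round in the opposite directions and use Proposition \ref{prop:lower}. Rounding changes $\Gamma_s$ by a bounded factor. In the second case the rounded scales can be in the wrong order only if $R<4r$, and then \eqref{trivial} suffices.
\end{proof}

\subsection{The spectrum and the quasi-Assouad dimension}

\begin{theorem}\label{th:spectrum}
Assume \textup{(C1)} and \textup{(C2)}, and let $E\subset T$ be non-empty and compact. Then, almost surely,
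\[
\dimA^\theta X(E)=\frac1H\Dim_{Hd}^\theta E\quad\text{for all }\theta\in(0,1),
\qquad
\dimq X(E)=\min\Bigl\{d,\frac1H\dimq E\Bigr\}.
\]
By Lemma \ref{lem:var}, the first identity is the same as \eqref{intro-spectrum}.
\end{theorem}

\begin{proof}
We work on the event of Theorem \ref{th:twoscale}. The choice $R=r^\theta$ gives the first identity.

Write $q=\dimq E$ and $q'=\dimq X(E)$. Clearly $q'\le d$. If $q<s$, take $\alpha\in(q,s)$ and $\eps>0$. Theorem \ref{th:twoscale}, Lemma \ref{lem:compare} with $\beta=0$, and \eqref{qa} give
\[
\NN(X(E);r^H,R^H)\le Kr^{-3\eps}(R/r)^\alpha\qquad(0<r\le R\le1),
\]
with a random $K$. Thus $Hq'\le\alpha$. This proves $Hq'\le\min\{q,s\}$.

Conversely, let $\alpha>q$, $\gamma>q'$ and $\beta=\max\{\alpha-s,0\}$. The lower bounds in Lemma \ref{lem:compare} and Theorem \ref{th:twoscale} give, for every $\eps>0$,
\[
\NN(E;r,R)\le Kr^{-2\eps}(R/r)^\beta\,\NN(X(E);r^H,R^H)\le Kr^{-3\eps}(R/r)^{\beta+H\gamma}.
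\]
Hence $q\le\beta+H\gamma$. Letting $\alpha\downarrow q$ and $\gamma\downarrow q'$ yields $\min\{q,s\}\le Hq'$.
\end{proof}

In two cases the spectrum of the image can be read off from that of $E$.

\begin{corollary}\label{cor:simple}
If $\dimq E\le Hd$, or if $\dimA^\theta E=\dimq E$, then
\[
\dimA^\theta X(E)=\min\Bigl\{d,\frac1H\dimA^\theta E\Bigr\}\qquad\text{a.s.}
\]
\end{corollary}

\begin{proof}
Let $q=\dimq E$, and let $\alpha\downarrow q$ and $\eps\downarrow0$ in Lemma \ref{lem:compare}. If $q\le s$, this gives $\Dim_s^\theta E=\dimA^\theta E$. If $\dimA^\theta E=q>s$, it gives $\Dim_s^\theta E\ge q-(q-s)=s$, so $\Dim_s^\theta E=s$.
\end{proof}

Examples \ref{ex:poly} and \ref{ex:cantor} show that, without these hypotheses, either side can be the larger one.

\section{Assouad dimension of the image sets}\label{sec:assouad}

The Assouad dimension also depends on pairs of scales for which $R/r$ grows arbitrarily slowly. At such scales the logarithmic factors in Theorem \ref{th:twoscale} cannot be ignored. We must instead decide which finite configurations occur in $X(E)$ at arbitrarily small scales.

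Fix a nested sequence $E_0\subset E_1\subset\cdots$, where $E_l$ is a maximal $2^{-l}$-separated subset of $E$.

\begin{proposition}\label{prop:zero}
If $E$ is sparse, then there is a non-random integer $n$ with the following property. Almost surely, for every integer $M\ge2$, we have $\NN(X(E);R/M,R)<n$ for all sufficiently small $R$. Consequently, $\dimA X(E)=0$ a.s.
\end{proposition}

\begin{proof}
Let $k$ and $p$ be as in \eqref{sparse}. Choose $n>k$ so large that
\[
\gamma:=\frac s4\Bigl(\frac nk-1\Bigr)>p .
\]
Fix $M\ge2$. Constants in this proof may depend on $E$, $k$, $n$ and $M$.

\emph{Step 1: reduction to the sets $E_l$.} For $F\subset E_l$ with $\#F=n$, let
\[
V_{l,F}=2^{lH}\max_{u\in F}\ \sup_{t\in B(u,5\cdot2^{-l})}\|X(t)-X(u)\|,
\qquad
\Omega_{l,F}=\bigl\{\diam X(F)\le6M(1+V_{l,F})2^{-lH}\bigr\}.
\]
Suppose that $R\le1$ and that $t_1,\ldots,t_n\in E$ have images which lie in a ball of radius $R$ and are at mutual distances at least $R/M$. Let $g=\min_{i\ne j}\rho(t_i,t_j)>0$, and choose $l$ with
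\[
2^{-l}\le\min\{g/2,R^{1/H}\}<2^{1-l}.
\]
Choose $u_i\in E_l$ with $\rho(u_i,t_i)<2^{-l}$. These points are distinct. Let $F$ be the set they form.

Either $R^{1/H}<2^{1-l}$ or $g<4\cdot2^{-l}$. In the latter case two of the $t_i$ lie in a single ball $B(u,5\cdot2^{-l})$ with $u\in F$, so $R/M\le2V_{l,F}2^{-lH}$. In both cases $R\le2M(1+V_{l,F})2^{-lH}$. Since $\diam X(F)\le2R+2V_{l,F}2^{-lH}$, the event $\Omega_{l,F}$ occurs.

Moreover, $l\to\infty$ as $R\to0$. By the Borel--Cantelli lemma, it is enough to prove
\begin{equation}\label{goal}
\sum_{l=0}^\infty\ \sum_{F\subset E_l,\ \#F=n}\P(\Omega_{l,F})<\infty .
\end{equation}
We need only consider levels with $\#E_l\ge n$.

\emph{Step 2: the probability of one event.} For $u\in E_l$, let $\Delta_l(u)\ge1$ be the least $\lambda$ such that $B(u,\lambda2^{-l})$ contains at least $k$ points of $E_l$. Enumerate each $F$ as $u_1,\ldots,u_n$, in such a way that $u_1$ minimizes $\Delta_l$ on $F$. Put
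\[
\delta_i=\min_{j<i}\rho(u_i,u_j)\quad(2\le i\le n),\qquad
w=w(l,F)=\prod_{i=2}^n\Bigl(\frac{2^{-l}}{\delta_i}\Bigr)^s\le1 .
\]
For $v\ge1$, parts (iii) and (i) of Lemma \ref{lem:gauss} give
\[
\P(\Omega_{l,F})\le\P\{\diam X(F)\le12Mv2^{-lH}\}+\P\{V_{l,F}>v\}
\le Kv^{dn}w+Kv^{-dn}.
\]
Taking $v=w^{-1/(2dn)}$, we obtain
\begin{equation}\label{half}
\P(\Omega_{l,F})\le Kw^{1/2}.
\end{equation}

\emph{Step 3: many of the $\delta_i$ are large.} Write $\Delta=\Delta_l(u_1)$. Whenever $\delta_i<\Delta2^{-l}/k$, join $u_i$ to one of its nearest predecessors. This produces a forest on $F$. Its roots are $u_1$ and those $u_i$ with $\delta_i\ge\Delta2^{-l}/k$.

Each tree has fewer than $k$ vertices. Otherwise its first $k$ vertices would lie within distance $(k-1)\Delta2^{-l}/k$ of its root $u$, and so $\Delta_l(u)<\Delta$, contrary to the choice of $u_1$. Thus there are at least $n/k$ roots. It follows that
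\begin{equation}\label{quarter}
w^{1/4}\le\bigl(k/\Delta_l(u_1)\bigr)^\gamma .
\end{equation}
(When $\Delta<k$, this holds simply because $w\le1$.)

\emph{Step 4: summation.} By Lemma \ref{lem:sparse}, $\#(E_l\cap B(t,2^{j-l}))\le K2^{js/8}$ for $t\in E$ and $j\ge0$. Therefore
\[
\sum_{u\in E_l\setminus\{t\}}\Bigl(\frac{2^{-l}}{\rho(t,u)}\Bigr)^{s/4}\le K\qquad\text{for all }l\ge0,\ t\in E_l .
\]
Summing successively over $u_n,\ldots,u_2$, we see that the sum of $w^{1/4}$ over all $F$ with a given first point $u_1$ is at most $K$. Together with \eqref{half} and \eqref{quarter}, this bounds the series in \eqref{goal} by
\[
K\sum_l\sum_{u\in E_l}\Delta_l(u)^{-\gamma}.
\]
For $\lambda\ge2$, the points $u\in E_l$ with $\Delta_l(u)\le\lambda$ form a $2^{-l}$-separated subset of $G_l(k,\lambda)$. So there are at most $b_k(\lambda)\le\lambda^p$ pairs $(l,u)$ with $\Delta_l(u)\le\lambda$. The last series is thus at most $K\sum_{j\ge1}2^{-(j-1)\gamma}2^{jp}$, which is finite since $\gamma>p$.

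This proves \eqref{goal}. The final assertion follows from Lemma \ref{lem:zero}.
\end{proof}

For the converse, we show that a cluster of $n+1$ points of aspect ratio $\lambda$ is mapped close to a lattice pattern with probability at least a constant times $\lambda^{-sn}$. If $E$ is not sparse, it contains far more than $\lambda^{sn}$ such clusters. They may be nested and may share points, so we select them in a way that allows successive conditioning.

\begin{proposition}\label{prop:full}
If $E$ is not sparse, then $\dimA X(E)=d$ a.s.
\end{proposition}

\begin{proof}
Fix an integer $M\ge2$ and put $n=M^d$. Let $z_0=0$, and let $z_1,\ldots,z_n$ enumerate $\{1,\ldots,M\}^d$. It suffices to prove that almost surely
\begin{equation}\label{grid}
\NN\bigl(X(E);r,4\sqrt d\,Mr\bigr)\ge M^d\qquad\text{for some }r>0 .
\end{equation}
Indeed, if \eqref{grid} holds for all $M$, then $\dimA X(E)\ge d$. Constants below may depend on $M$, but not on the parameter $\lambda$.

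\emph{Step 1: scales and centers.} Since $E$ is not sparse, there are arbitrarily large $\lambda$ with
\[
b_{n+1}(\lambda)>\lambda^{D+sn+2}.
\]
Take such a $\lambda$ and put $L=\lceil\log_2(32\lambda)\rceil$. By \eqref{doubling}, the set $G_l=G_l(n+1,\lambda)$ contains a $16\lambda2^{-l}$-separated subset of cardinality at least $N_{2^{-l}}(G_l)/(K\lambda^D)$. Retain only the levels in one residue class modulo $L$, chosen to maximize the total number of these points.

For large $\lambda$, we obtain finitely many distinct pairs $(l_m,t_m)$, $1\le m\le J$, with $J\ge\lambda^{sn+1}$, $t_m\in G_{l_m}$ and $l_1\le\cdots\le l_J$. Distinct levels differ by at least $L$. Distinct centers of the same level $l$ are at distance at least $16\lambda2^{-l}$.

\emph{Step 2: clusters.} We construct inductively sets
\[
F_m\subset E_{l_m+1}\cap B(t_m,4\lambda2^{-l_m}),\qquad\#F_m=n+1 .
\]
Fix $m$, and write $h=2^{-l_m}$ and $\Pi=F_1\cup\cdots\cup F_{m-1}$. The earlier clusters of level $l_m$ are at distance at least $12\lambda h$ from $t_m$. Those of lower level, if any, are all contained in $E_{l_m-L+1}$, which is $16\lambda h$-separated. Hence $B(t_m,4\lambda h)$ contains at most one point of $\Pi$.

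Since $t_m\in G_{l_m}$, the ball $B(t_m,\lambda h)$ contains an $h$-separated set of $n+1$ points of $E$. Replacing each by a point of $E_{l_m+1}$ at distance less than $h/2$, we get $n+1$ distinct points of $E_{l_m+1}\cap B(t_m,2\lambda h)$. If $\Pi$ misses $B(t_m,4\lambda h)$, call these points $u_0,\ldots,u_n$. Otherwise, let $u_0$ be the point of $\Pi$ in that ball, and take as $u_1,\ldots,u_n$ any $n$ of these points different from $u_0$. In both cases $u_0\in E_{l_m+1}$, because the sets $E_l$ are nested. Put $F_m=\{u_0,\ldots,u_n\}$.

For $1\le i\le n$, let $u_{\pi(i)}$ be a point of $\{u_0,\ldots,u_{i-1}\}$ nearest to $u_i$, and let $\delta_i=\rho(u_i,u_{\pi(i)})$. The points of $\Pi\setminus\{u_0\}$ are at distance at least $2\lambda h$ from $u_i$. Consequently,
\begin{equation}\label{geometry}
h/2\le\delta_i\le6\lambda h,\qquad
\rho\bigl(u_i,\ \Pi\cup\{u_0,\ldots,u_{i-1}\}\bigr)\ge\delta_i/3 .
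\end{equation}

\emph{Step 3: the conditional law of a cluster.} Let $\mathcal F_m$ be the $\sigma$-algebra generated by the values of $X$ on $F_1\cup\cdots\cup F_m$, with $\mathcal F_0$ trivial. For the $m$th cluster, put
\[
Y_i=\delta_i^{-H}\bigl(X(u_i)-X(u_{\pi(i)})\bigr),\qquad
Y=(Y_1,\ldots,Y_n)\in\R^{nd},\qquad
a_m=\E[Y\mid\mathcal F_{m-1}].
\]
By (C1), $\E\|a_m\|^2\le ndK_{3,1}$.

Given $\mathcal F_{m-1}$, the $d$ coordinate vectors of $Y$ are independent Gaussian vectors in $\R^n$ with the same non-random covariance matrix $\Sigma$. Its diagonal entries are at most $K_{3,1}$. Its determinant is a product of $n$ successive conditional variances. Further conditioning can only decrease these, so (C2) and \eqref{geometry} give
\[
\det\Sigma\ge\prod_{i=1}^n\delta_i^{-2H}
\Var\bigl(X_0(u_i)\mid X_0(u),\ u\in\Pi\cup\{u_0,\ldots,u_{i-1}\}\bigr)\ge(K_{3,2}/9)^n .
\]
All eigenvalues of $\Sigma$ therefore lie in an interval $[K^{-1},K]$ that does not depend on $m$ or $\lambda$. The conditional density of $Y$ at $y$ is thus at least
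\begin{equation}\label{density}
K^{-1}\exp\bigl(-K\|y-a_m\|^2\bigr).
\end{equation}

Let $A_m\in\mathcal F_m$ be the event that
\[
\bigl\|X(u_i)-X(u_{\pi(i)})-h^H(z_i-z_{\pi(i)})\bigr\|\le\frac{h^H}{4n}\qquad\text{for }1\le i\le n .
\]
It says that $Y$ belongs to a product of $n$ balls in $\R^d$. By \eqref{geometry}, these balls lie in a fixed bounded set, and their radii are at least $(6\lambda)^{-H}/(4n)$. Fix $v\ge1$ and let $I_m$ be the indicator of $\{\|a_m\|\le v\}$. By \eqref{density},
\begin{equation}\label{chance}
\P(A_m\mid\mathcal F_{m-1})\ge qI_m,\qquad q=c\lambda^{-sn},
\end{equation}
where $c\in(0,1)$ depends on $v$ and $M$, but not on $m$ or $\lambda$.

On $A_m$, summation along the path $i,\pi(i),\pi(\pi(i)),\ldots,0$ gives
\[
\|X(u_i)-X(u_0)-h^Hz_i\|\le h^H/4\qquad(1\le i\le n).
\]
So $X(u_1),\ldots,X(u_n)$ are at mutual distances at least $h^H/2$ and lie in $B(X(u_0),2\sqrt d\,Mh^H)$. Hence $A_m$ implies \eqref{grid} with $r=h^H/2$.

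\emph{Step 4: some event $A_m$ occurs.} The variable $I_m$ is $\mathcal F_{m-1}$-measurable. By \eqref{chance} and the inequality $(1-x)\mathrm e^x\le1$, the products $\prod_{j\le m}\mathbf 1_{A_j^c}\,\mathrm e^{qI_j}$ form a supermartingale starting from $1$. Therefore
\[
\P\Bigl\{\text{no $A_m$ occurs and }\sum_{m=1}^JI_m\ge J/2\Bigr\}\le\mathrm e^{-qJ/2}\le\mathrm e^{-c\lambda/2}.
\]
Markov's inequality, applied to $\sum_m(1-I_m)$, gives
\[
\P\Bigl\{\sum_{m=1}^JI_m<J/2\Bigr\}\le2\max_m\P\{\|a_m\|>v\}\le2ndK_{3,1}v^{-2}.
\]
The probability that \eqref{grid} fails is at most the sum of these two bounds. Let $\lambda\to\infty$ through the values allowed in Step 1, and then let $v\to\infty$.
\end{proof}

Propositions \ref{prop:zero} and \ref{prop:full}, together with Lemma \ref{lem:sparse}, give the main result of this section.

\begin{theorem}\label{th:assouad}
Assume \textup{(C1)} and \textup{(C2)}, and let $E\subset T$ be non-empty and compact. If $E$ is sparse, then $\dimA X(E)=0$ a.s. Otherwise, $\dimA X(E)=d$ a.s. The second alternative holds, in particular, whenever $\dimA E>0$.
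\end{theorem}

\section{Applications}\label{sec:app}

\subsection{Fractional Brownian motion}

\begin{theorem}\label{th:fbm}
Let $X=\{X(t),t\in\R^N\}$ be a fractional Brownian motion of index $H\in(0,1)$ in $\R^d$. For every non-empty compact $E\subset\R^N$ with $\diam E\le1$, the identities \eqref{intro-spectrum}, \eqref{intro-qa} and \eqref{intro-assouad} hold almost surely.
\end{theorem}

\begin{proof}
By stationarity of increments, translating $E$ does not change the law of $X(E)$ up to translation. We may thus assume that $\|t\|\ge1$ on $E$. Take $T=E$ with the Euclidean metric. Condition (C1) is immediate. Pitt (1978), Lemma 7.1, proved that there is a constant $K_{5,1}>0$ such that
\[
\Var\bigl(X_1(t)\mid X_1(u),\ \|u-t\|\ge r\bigr)\ge K_{5,1}r^{2H}\qquad\text{for }0<r\le\|t\|.
\]
Since $\diam E\le1\le\|t\|$, this gives (C2). Apply Theorems \ref{th:spectrum} and \ref{th:assouad}.
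\end{proof}

In the following examples $N=1$.

\begin{example}[Lacunary sequences]
Let $E=\{0\}\cup\{a_m:m\ge1\}\subset[0,1]$, where the ratios $q_m=a_m/a_{m+1}\ge2$ are non-decreasing. We claim that almost surely
\[
\dimA X(E)=0\quad\text{if }\ \liminf_{m\to\infty}\frac{\log q_m}{\log m}>0,
\qquad\dimA X(E)=d\quad\text{otherwise}.
\]
This covers $a_m=1/m!$ and $a_m=2^{-m}$. Let $n(\lambda)=\#\{m:q_m\le\lambda\}$. The displayed condition says that $n(\lambda)$ is bounded by a power of $\lambda$, so we compare $n$ with $b_k$.

Let $t\in G_l(3,\lambda)$ and $h=2^{-l}$. Then $E\cap B(t,\lambda h)$ contains $h$-separated points $a_m>y>z$. We have $a_m\le2(a_m-y)\le4\lambda h$ and $a_{m+1}\ge y\ge h$. Hence $q_m\le4\lambda$, $a_m/(4\lambda)\le h\le a_m$ and $t\le5\lambda h$. Counting the possible $m$, $l$ and $t$ gives
\[
b_3(\lambda)\le K\lambda^2\,n(4\lambda).
\]
Conversely, let $m\le n(\lambda)-k$ and choose $l$ with $a_{m+k}/2<2^{-l}\le a_{m+k}$. The points $a_m,\ldots,a_{m+k-1}$ show that $0\in G_l(k,2\lambda^k)$. Different $m$ give different $l$, so $b_k(2\lambda^k)\ge n(\lambda)-k$. The claim now follows from \eqref{intro-assouad}.
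\end{example}

\begin{example}[Polynomial sequences]\label{ex:poly}
Let $E=\{0\}\cup\{j^{-p}:j\ge1\}$ with $p>0$. Fraser and Yu (2018) showed that
\[
\dimA^\theta E=\min\Bigl\{1,\frac1{(1+p)(1-\theta)}\Bigr\}.
\]
If $Hd\ge1$, Corollary \ref{cor:simple} applies. If $s=Hd<1$, then
\begin{equation}\label{poly}
\dimA^\theta X(E)=\min\Bigl\{d,\frac d{(1+Hdp)(1-\theta)}\Bigr\}\qquad\text{a.s.}
\end{equation}

To prove this, put $n=\lceil r^{-s/(1+sp)}\rceil$. Split $E$ into its $n$ largest points and a subset of $[0,n^{-p}]$. Lemma \ref{lem:cap} gives $C_r^s(E)\le Kn$. With \eqref{trivial}, this yields $\Gamma_s(r,R)\le K\min\{n,(R/r)^s\}$.

For the reverse bound, let $k=\max\{n,\lceil R^{-1/p}\rceil\}$. The points $j^{-p}$, $k\le j<2k$, lie in $B(0,R)$ and have gaps at least $K^{-1}k^{-p-1}$. The uniform probability measure on them has energy at most
\[
\frac1k+\frac Kk\sum_{i=1}^k\Bigl(\frac{rk^{p+1}}i\Bigr)^s\le K(rk^p)^s .
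\]
Thus $\Gamma_s(r,R)\ge K^{-1}\min\{n,(R/r)^s\}$, which proves \eqref{poly}.

For small $\theta$, the value in \eqref{poly} is strictly less than $\min\{d,1/(H(1+p))\}$. Now let $E'$ be the union of $E$ and a self-similar Cantor set in $[0,1]$ of dimension $1/(1+p)$ with disjoint pieces. Then $E'$ and $E$ have the same Assouad spectrum. By \eqref{classical}, however,
\[
\dimA^\theta X(E')\ge\dim_{\mathrm H}X(E')=\min\Bigl\{d,\frac1{H(1+p)}\Bigr\}\qquad\text{a.s.}
\]
So the spectrum of a set does not determine the spectrum of its image.
\end{example}

\begin{example}[Brownian motion can more than double the spectrum]\label{ex:cantor}
Let $d=1$ and $H=s=\theta=1/2$. Let $J_n$ consist of all integers in $(9n,10n]$ and the even integers in $(15n,20n]$. Put
\[
J=\bigcup_{k\ge1}J_{10^k},\qquad E=\Bigl\{\sum_{j\in J}e_j2^{-j}:e_j\in\{0,1\}\Bigr\}.
\]
An interval $(m,2m]$ meets at most one of the blocks $J_n$, $n=10^k$. Up to an error of $1$, the number of elements of $J_n$ that it contains is at most $m/5$ for $m\le15n/2$, at most $m-13n/2$ for $15n/2\le m\le9n$, and at most $5n/2$ for $m\ge9n$. Each bound is at most $5m/18$. Since $\NN(E;2^{-2m},2^{-m})\le K2^{\#(J\cap(m,2m])}$, we obtain
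\[
\dimA^{1/2,1/2}E\le\dimA^{1/2}E\le5/18 .
\]

Now take $n=10^k$, $r=2^{-20n}$, $R=2^{-10n}$ and $\tau=2^{-9n}$. Let $\mu$ be the uniform probability measure on the points $\sum_{j\in J_n}e_j2^{-j}$, all of which lie in $E\cap B(0,\tau)$. A ball of radius $2^{-j}$ has $\mu$-measure at most $K2^{-\#(J_n\cap[1,j])}$, and
\[
\tfrac12(20n-j)+\#(J_n\cap[1,j])\ge\tfrac72n-1\qquad\text{for }0\le j\le20n .
\]
By \eqref{annuli}, the energy of $\mu$ is at most $Kn2^{-7n/2}$. Hence $\Gamma_{1/2}(r,R)\ge2^{3n}/(Kn)$, and $\Dim_{1/2}^{1/2}E\ge3/10$. For linear Brownian motion we conclude that
\[
\dimA^{1/2}X(E)\ge\frac35>\frac59\ge2\dimA^{1/2}E\ge2\dimA^{1/2,1/2}E\qquad\text{a.s.}
\]
In particular, the terms $\eta<\theta$ in \eqref{intro-spectrum} cannot be omitted.
\end{example}

\subsection{The stochastic heat equation}

Let $U=(U_1,\ldots,U_d)$ be the mild solution of
\[
\partial_tU_j=\partial_x^2U_j+\dot W_j,\qquad U_j(0,\cdot)=0,\qquad t>0,\ x\in\R,
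\]
where $\dot W_1,\ldots,\dot W_d$ are independent space--time white noises. Let $T\subset(0,\infty)\times\R$ be a non-degenerate compact rectangle. Equip it with the parabolic metric $|t-t'|^{1/2}+|x-x'|$, normalized so that $\diam T\le1$. This metric is doubling.

Condition (C1) with $H=1/2$ is the standard increment estimate for $U$. Condition (C2) with $H=1/2$ is the joint space--time strong local nondeterminism proved by Lee and Xiao (2023), Proposition 5.1.

\begin{corollary}
Theorems \ref{th:twoscale}, \ref{th:spectrum} and \ref{th:assouad} hold for $U$ and every non-empty compact $E\subset T$, with $H=1/2$ and with all quantities attached to $E$ computed in the parabolic metric. In particular, almost surely,
\[
\dimA U(T)=d\qquad\text{and}\qquad\dimA^\theta U(T)=\min\{d,6\}\quad\text{for all }\theta\in(0,1).
\]
\end{corollary}

\begin{proof}
Only the last statement remains to be checked. In the parabolic metric, $\NN(T;r,R)$ is comparable to $(R/r)^3$ for $r\le R\le1$. Hence $\dimA^\theta T=\dimq T=\dimA T=3$. Apply Theorem \ref{th:assouad} and Corollary \ref{cor:simple}.
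\end{proof}

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Adler, R.J. and Taylor, J.E. (2007). \emph{Random Fields and Geometry}. New York: Springer.

Burrell, S.A. (2022). Dimensions of fractional Brownian images. \emph{J. Theoret. Probab.} \textbf{35} 2217--2238.

Falconer, K.J. (2020). A capacity approach to box and packing dimensions of projections and other images. In \emph{Analysis, Probability and Mathematical Physics on Fractals} 1--19. World Scientific.

Falconer, K.J. (2021). A capacity approach to box and packing dimensions of projections of sets and exceptional directions. \emph{J. Fractal Geom.} \textbf{8} 1--26.

Falconer, K.J., Fraser, J.M. and K\"aenm\"aki, A. (2026). On the Marstrand projection theorem for the Assouad spectrum. Preprint, arXiv:2606.28830.

Falconer, K.J., Fraser, J.M. and Shmerkin, P. (2021). Assouad dimension influences the box and packing dimensions of orthogonal projections. \emph{J. Fractal Geom.} \textbf{8} 247--259.

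Falconer, K.J. and Howroyd, J.D. (1997). Packing dimensions of projections and dimension profiles. \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{121} 269--286.

Falconer, K.J. and Xiao, Y. (2014). Generalized dimensions of images of measures under Gaussian processes. \emph{Adv. Math.} \textbf{252} 492--517.

Fraser, J.M. (2020). \emph{Assouad Dimension and Fractal Geometry}. Cambridge: Cambridge Univ. Press.

Fraser, J.M., Hare, K.E., Hare, K.G., Troscheit, S. and Yu, H. (2019). The Assouad spectrum and the quasi-Assouad dimension: A tale of two spectra. \emph{Ann. Acad. Sci. Fenn. Math.} \textbf{44} 379--387.

Fraser, J.M., Miao, J.J. and Troscheit, S. (2018). The Assouad dimension of randomly generated fractals. \emph{Ergodic Theory Dynam. Systems} \textbf{38} 982--1011.

Fraser, J.M. and Orponen, T. (2017). The Assouad dimensions of projections of planar sets. \emph{Proc. Lond. Math. Soc.} \textbf{114} 374--398.

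Fraser, J.M. and Yu, H. (2018). New dimension spectra: Finer information on scaling and homogeneity. \emph{Adv. Math.} \textbf{329} 273--328.

Howroyd, D.C. and Yu, H. (2019). Assouad dimension of random processes. \emph{Proc. Edinb. Math. Soc.} \textbf{62} 281--290.

Kahane, J.-P. (1985). \emph{Some Random Series of Functions}, 2nd ed. Cambridge: Cambridge Univ. Press.

Lee, C.Y. and Xiao, Y. (2023). Local times of anisotropic Gaussian random fields and stochastic heat equation. Preprint, arXiv:2308.13732.

L\"u, F. and Xi, L.-F. (2016). Quasi-Assouad dimension of fractals. \emph{J. Fractal Geom.} \textbf{3} 187--215.

Monrad, D. and Pitt, L.D. (1987). Local nondeterminism and Hausdorff dimension. In \emph{Seminar on Stochastic Processes, 1986} 163--189. Boston: Birkh\"auser.

Pitt, L.D. (1978). Local times for Gaussian vector fields. \emph{Indiana Univ. Math. J.} \textbf{27} 309--330.

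Shieh, N.-R. and Xiao, Y. (2010). Hausdorff and packing dimensions of the images of random fields. \emph{Bernoulli} \textbf{16} 926--952.

Xiao, Y. (1997). Packing dimension of the image of fractional Brownian motion. \emph{Statist. Probab. Lett.} \textbf{33} 379--387.

\endgroup
\end{document}
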